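\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Recovering the nonlinearity by Abel inversion]{Recovering the nonlinearity from the scattering map by Abel inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Murphy, and Visan proved that the nonlinearity in a two-dimensional nonlinear Schr\"odinger equation is determined by the small-data wave operator, and also by the scattering map. Their proof rests on the Beurling--Lax Theorem. We give a short proof, under the same hypotheses, in which the inversion uses only calculus. Two changes of variables turn the Born approximation for Gaussian data into Abel's integral equation, whose solution is an explicit formula for the nonlinearity.
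\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem of identifying the function $F$ in the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_t u+\Delta u=F(u),\quad (t,x)\in\R\times\R^2,
\end{equation}
from the long-time behavior of small solutions. We work with the class of nonlinearities introduced by Killip, Murphy, and Visan \cite{KMV}.

\begin{definition}[Admissible]
A function $F:\C\to\C$ is \emph{admissible}, with \emph{growth parameter} $p\in[2,\infty)$, if it has the form $F(u)=h(|u|^2)u$, where $h:[0,\infty)\to\C$ obeys
\[
h(0)=0\qtq{and}|h'(\lambda)|\lesssim 1+\lambda^{\frac p2-1}.
\]
\end{definition}

Data will be prescribed at time $t_0=0$ or $t_0=-\infty$. In either case, we set $I=(t_0,\infty)$. A \emph{solution with data} $\varphi\in H^1$ is a function $u$ in
\[
Y:=L_t^3L_x^6\cap L_t^{3p/2}L_x^{3p}(I\times\R^2)
\]
that satisfies the Duhamel formula
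\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}\varphi-i\int_{t_0}^t e^{i(t-s)\Delta}F(u(s))\,ds.
\end{equation}
There is at most one such $u$ (Lemma~\ref{L:unique}), and its outgoing state is
\begin{equation}\label{outgoing}
u_+:=\lim_{t\to\infty}e^{-it\Delta}u(t)=\varphi-i\int_I e^{-it\Delta}F(u(t))\,dt.
\end{equation}
The map $\varphi\mapsto u_+$ is the \emph{wave operator} $\Omega_F$ when $t_0=0$ and the \emph{scattering map} $S_F$ when $t_0=-\infty$. In \cite[Theorem~1.2]{KMV}, both maps are constructed on a set
\begin{equation}\label{ball}
B=\{\varphi\in H^1:\|\varphi\|_{H^{1-2/p}}<\eta\},\quad \eta=\eta(F)>0.
\end{equation}
We recall this only to state the theorem; every solution used in our proof is constructed below.

Our purpose is to give a simple proof of the main result of \cite{KMV}.

\begin{theorem}[Scattering determines the nonlinearity, \cite{KMV}]\label{T}
Suppose $F$ and $\tilde F$ are admissible, not necessarily with the same growth parameter, and let $B$ and $\tilde B$ be the associated sets \eqref{ball}. Either of the identities $\Omega_F=\Omega_{\tilde F}$ and $S_F=S_{\tilde F}$ on $B\cap\tilde B$ implies that $F=\tilde F$.
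\end{theorem}

The proof produces a formula for $F$. For $a,\sigma>0$, let $\varphi_{a,\sigma}(x)=\sqrt a\,e^{-|x|^2/4\sigma^2}$. We will see that the limits
\begin{equation}\label{def:m}
\begin{aligned}
m(a)&:=\lim_{\sigma\to0}\tfrac{i}{\sigma^{4}}\langle\Omega_F(\varphi_{a,\sigma})-\varphi_{a,\sigma},\varphi_{a,\sigma}\rangle\\
&\phantom{:}=\lim_{\sigma\to0}\tfrac{i}{2\sigma^{4}}\langle S_F(\varphi_{a,\sigma})-\varphi_{a,\sigma},\varphi_{a,\sigma}\rangle
\end{aligned}
\end{equation}
exist and agree, and that
\begin{equation}\label{formula}
h(b)=\frac1{\pi^2}\,\frac{d}{db}\biggl[b^{\frac52}\,\frac{d}{db}\int_0^b\frac{m(a)\,da}{a^2\sqrt{b-a}}\biggr]\qtq{for all}b>0.
\end{equation}

The recovery of a nonlinearity from scattering data goes back to Morawetz and Strauss \cite{MorStr}. Much of the subsequent work treats nonlinearities that are analytic or of a prescribed form; see, for example, \cite{Weder, CarGal, Murphy}. S\'a Barreto, Uhlmann, and Wang \cite{SBUW} treated quintic-type wave equations by microlocal methods. In \cite{KMV}, the problem is recast as a convolution equation, whose kernel is the space-time distribution function of a free Gaussian wave. The Laplace transform of this kernel is computed and shown to be an outer function, using estimates for the Gamma function; uniqueness then follows from the Beurling--Lax Theorem. The sequel \cite{KMV2} covers all dimensions and nonlinearities depending on $(t,x)$, and it also concludes with the Beurling--Lax Theorem. The wave equation analogue \cite{HKV} uses Wiener's Tauberian Theorem, as does \cite[Section~6]{KMV} for nonlinearities comparable to a single power. For recent results on nonlocal nonlinearities, see \cite{CKMV1, CKMV2}. We know of no earlier proof of Theorem~\ref{T} in full that avoids Hardy space theory.

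We take from \cite{KMV} the function spaces and the idea of testing the Born approximation on narrow Gaussians of fixed height. Our argument differs in two places.

The principal change is that we never form the distribution function. Instead, we integrate in $x$ first and then use the peak intensity of the wave as the time variable. This gives
\begin{equation}\label{abel}
m(a)=\pi a^2\int_0^a\frac{f(\lambda)\,d\lambda}{\sqrt{a-\lambda}},\qtq{where}f(\lambda):=\lambda^{-\frac52}\int_0^\lambda h(\mu)\,d\mu.
\end{equation}
This is Abel's integral equation \cite{Abel}, and its classical solution takes one application of Fubini's Theorem. No Laplace transforms, special functions, or complex analysis are needed. (An Abel equation was used to recover a nonlinearity by S\'a Barreto and Stefanov \cite{SBS}. It arises there in a different way, from the first harmonic of a high-frequency solution to a wave equation.)

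The second change is that we rescale the equation before solving it. Narrow data then become fixed data, and the nonlinearity acquires a small coupling constant. A single contraction in $H^1$ yields both the solution and its Born approximation, without fractional calculus. The only dispersive input is one Strichartz estimate.

Section~\ref{S:prelim} contains the basic estimates, and Section~\ref{S:born} the contraction argument. We derive \eqref{abel} in Section~\ref{S:abel} and solve it in Section~\ref{S:proof}, which completes the proof of Theorem~\ref{T}. Section~\ref{S:dim} is a supplement, showing that the same calculation replaces the Beurling--Lax Theorem in \cite{KMV2}.

\section{Preliminaries}\label{S:prelim}

The notation $A\lesssim A'$ means $A\leq CA'$, where $C$ may depend on $F$; any further dependence is shown by a subscript. Our inner product is $\langle f,g\rangle=\int f\bar g\,dx$. Space-time norms are over $I\times\R^2$ unless another time interval is specified, and
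\[
\|u\|_X:=\|u\|_{L_t^\infty H_x^1}+\|u\|_{L_t^3W_x^{1,6}}.
\]

We need one case of the Strichartz estimates; see \cite[Theorem~2.3.3]{Cazenave}.

\begin{lemma}[Strichartz estimate]\label{L:strichartz}
Uniformly over time intervals $(t_1,t_2)$ with $-\infty\leq t_1<t_2\leq\infty$,
\[
\biggl\|e^{it\Delta}\varphi+\int_{t_1}^te^{i(t-s)\Delta}g(s)\,ds\biggr\|_{L_t^\infty L_x^2\cap L_t^3L_x^6}\lesssim\|\varphi\|_{L^2}+\|g\|_{L_t^1L_x^2}.
\]
As $\nabla$ commutes with $e^{it\Delta}$, the $X$-norm of the same function is bounded by a multiple of $\|\varphi\|_{H^1}+\|g\|_{L_t^1H_x^1}$.
\end{lemma}

\begin{lemma}[Nonlinear estimates]\label{L:nonlinear}
Let $F$ be admissible and put $K(r)=r^2+r^p$. Uniformly over time intervals, we have $\|u\|_Y\lesssim\|u\|_X$ and
\begin{align}
\|F(u)-F(w)\|_{L_t^1L_x^2}&\lesssim\bigl[K(\|u\|_Y)+K(\|w\|_Y)\bigr]\|u-w\|_{L_t^3L_x^6},\label{difference}\\
\|F(u)\|_{L_t^1H_x^1}&\lesssim K(\|u\|_Y)\|u\|_X.\label{H1}
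\end{align}
\end{lemma}

\begin{proof}
Both $H^1(\R^2)$ and $W^{1,6}(\R^2)$ embed in $L^{3p}$. Thus the $X$-norm controls the $L_t^qL_x^{3p}$-norm for all $3\leq q\leq\infty$, and so $\|u\|_Y\lesssim\|u\|_X$.

For complex numbers $|\zeta|\leq|z|$, the hypotheses on $h$ give
\[
|F(z)-F(\zeta)|\leq|h(|z|^2)|\,|z-\zeta|+|h(|z|^2)-h(|\zeta|^2)|\,|\zeta|\lesssim K(|z|)\,|z-\zeta|.
\]
In particular, $|F(u)|+|\nabla F(u)|\lesssim K(|u|)(|u|+|\nabla u|)$ almost everywhere. Since $\|K(|u|)\|_{L_t^{3/2}L_x^3}\leq K(\|u\|_Y)$, H\"older's inequality yields \eqref{difference} and \eqref{H1}.
\end{proof}

\section{Scattering for concentrated data}\label{S:born}

Fix an admissible $F$ and $t_0\in\{0,-\infty\}$. Taking $w=0$ in \eqref{difference} shows that the integrals in \eqref{duhamel} and \eqref{outgoing} converge in $L^2$ whenever $u\in Y$. The following standard fact ensures that the solutions we construct are the same as those in \cite{KMV}.

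\begin{lemma}\label{L:unique}
Two solutions $u,w\in Y$ with the same data coincide.
\end{lemma}

\begin{proof}
Split $I$ into finitely many intervals on which $u$ and $w$ have small $Y$-norm. On the first of these, Lemma~\ref{L:strichartz} and \eqref{difference} give $\|u-w\|_{L_t^3L_x^6}\leq\frac12\|u-w\|_{L_t^3L_x^6}$, so $u=w$ there. Now repeat this on each subsequent interval.
\end{proof}

\begin{proposition}[Born approximation]\label{P:born}
Given $\varphi\in H^1$, let $v(t)=e^{it\Delta}\varphi$ and $\varphi_\sigma(x)=\varphi(x/\sigma)$. For all sufficiently small $\sigma>0$, we have $\varphi_\sigma\in B$, there is a solution with data $\varphi_\sigma$, and its outgoing state satisfies
\begin{equation}\label{born}
\biggl|\,i\sigma^{-4}\langle u_+-\varphi_\sigma,\varphi_\sigma\rangle-\int_I\langle F(v),v\rangle\,dt\,\biggr|\lesssim_\varphi\sigma^2.
\end{equation}
\end{proposition}

\begin{proof}
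For $\sigma\leq1$, scaling gives $\|\varphi_\sigma\|_{H^{1-2/p}}\leq\sigma^{2/p}\|\varphi\|_{H^1}$, which proves the first claim.

The interval $I$ is invariant under dilations. Thus the substitution $u(t,x)=U(t/\sigma^2,x/\sigma)$ converts \eqref{duhamel} with data $\varphi_\sigma$ into
\[
U=\Phi(U):=v-i\sigma^2\int_{t_0}^te^{i(t-s)\Delta}F(U(s))\,ds.
\]
Following Kato \cite{Kato}, we give the ball $Z=\{U:\|U-v\|_X\leq1\}$ the metric of a weaker space, namely $L_t^3L_x^6$. It is complete, because the $X$-norm is lower semicontinuous under convergence in this metric. For $U,W\in Z$, Lemmas~\ref{L:strichartz} and~\ref{L:nonlinear} give
\[
\|\Phi(U)-v\|_X\lesssim_\varphi\sigma^2\qtq{and}\|\Phi(U)-\Phi(W)\|_{L_t^3L_x^6}\lesssim_\varphi\sigma^2\|U-W\|_{L_t^3L_x^6}.
\]
For small $\sigma$, therefore, $\Phi$ is a contraction on $Z$, and its fixed point $U$ obeys $\|U-v\|_X\lesssim_\varphi\sigma^2$. The corresponding $u$ lies in $Y$ and is the desired solution.

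By \eqref{outgoing} and a change of variables,
\[
i\langle u_+-\varphi_\sigma,\varphi_\sigma\rangle=\int_I\langle F(u),e^{it\Delta}\varphi_\sigma\rangle\,dt=\sigma^4\int_I\langle F(U),v\rangle\,dt.
\]
Hence the left side of \eqref{born} is at most $\|F(U)-F(v)\|_{L_t^1L_x^2}\|\varphi\|_{L^2}$. By \eqref{difference}, this is $\lesssim_\varphi\sigma^2$.
\end{proof}

\section{Reduction to Abel's equation}\label{S:abel}

We now evaluate the integral in \eqref{born} for Gaussian data. Note that the function $f$ in \eqref{abel} is continuous on $(0,\infty)$. As $h(\mu)=O(\mu)$ near zero, we also have $f(\lambda)=O(\lambda^{-1/2})$ as $\lambda\to0$.

\begin{lemma}\label{L:gauss}
Let $F$ be admissible and $a>0$. Then both limits in \eqref{def:m} exist, and their value is given by \eqref{abel}.
\end{lemma}

\begin{proof}
The free evolution of $\varphi=\sqrt a\,e^{-|x|^2/4}$ is $v=\frac{\sqrt a}{1+it}\exp\bigl\{-\frac{|x|^2}{4(1+it)}\bigr\}$, so
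\[
|v(t,x)|^2=\lambda e^{-\lambda|x|^2/2a},\qtq{where}\lambda:=\frac{a}{1+t^2}.
\]
At fixed $t$, we pass to polar coordinates and substitute $\mu=\lambda e^{-\lambda r^2/2a}$. Since $\mu\,r\,dr=-\frac a\lambda\,d\mu$, we find
\[
\langle F(v),v\rangle=\int_{\R^2}h(|v|^2)|v|^2\,dx=\frac{2\pi a}{\lambda}\int_0^\lambda h(\mu)\,d\mu=2\pi a\,\lambda^{\frac32}f(\lambda).
\]
As $t$ runs from $0$ to $\infty$, the variable $\lambda$ decreases from $a$ to $0$, with
\begin{equation}\label{dt}
t=\sqrt{\tfrac a\lambda-1}\qtq{and}dt=-\frac{a\,d\lambda}{2\lambda^{3/2}\sqrt{a-\lambda}}.
\end{equation}
Consequently,
\[
\int_0^\infty\langle F(v),v\rangle\,dt=\pi a^2\int_0^a\frac{f(\lambda)\,d\lambda}{\sqrt{a-\lambda}}.
\]
The integral over $t\in\R$ is twice this, because $|v|$ is even in $t$. The lemma now follows from Proposition~\ref{P:born}.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:proof}

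It remains to recall how Abel's equation is solved.

\begin{lemma}[Abel, \cite{Abel}]\label{L:abel}
If $f$ is continuous on $(0,\infty)$ and integrable near zero, then
\[
\frac{d}{db}\int_0^b\frac{1}{\sqrt{b-a}}\int_0^a\frac{f(\lambda)\,d\lambda}{\sqrt{a-\lambda}}\,da=\pi f(b)\qtq{for all}b>0.
\]
\end{lemma}

\begin{proof}
The substitution $a=\lambda+(b-\lambda)\sin^2\theta$ shows that
\[
\int_\lambda^b\frac{da}{\sqrt{(b-a)(a-\lambda)}}=\pi.
\]
By Fubini's Theorem, the double integral therefore converges absolutely and equals $\pi\int_0^bf(\lambda)\,d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Lemmas~\ref{L:gauss} and~\ref{L:abel} give
\[
\frac{d}{db}\int_0^b\frac{m(a)\,da}{a^2\sqrt{b-a}}=\pi^2f(b)=\pi^2b^{-\frac52}\int_0^bh(\mu)\,d\mu.
\]
Multiplying by $b^{5/2}$ and differentiating, we obtain \eqref{formula} for every admissible nonlinearity.

Let $\tilde h$ and $\tilde m$ be the functions associated to $\tilde F$. For each $a>0$, Proposition~\ref{P:born} shows that $\varphi_{a,\sigma}\in B\cap\tilde B$ once $\sigma$ is small. In view of \eqref{def:m}, either hypothesis of the theorem then implies $m=\tilde m$. By \eqref{formula}, we conclude that $h=\tilde h$, that is, $F=\tilde F$.
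\end{proof}

\begin{remark}
In hindsight, Abel's kernel can be detected in \cite{KMV}. The Laplace transform computed in Proposition~5.4 of that paper may be rewritten as
\[
W(z)=\frac{9}{4z^2}\int_0^1\frac{\lambda^{z-\frac52}\,d\lambda}{\sqrt{1-\lambda}},\quad \operatorname{Re}z>\tfrac32.
\]
\end{remark}

\section{Other dimensions}\label{S:dim}

This section is not needed for Theorem~\ref{T}. In \cite[Section~4]{KMV2}, the uniqueness problem on $\R^d$ for nonlinearities $F(t,x,u)$ is reduced to the statement below, with $G(|u|^2)=\bar u\,[F-\tilde F](t,x,u)$ frozen at one point $(t,x)$. The method above proves it directly.

\begin{proposition}
Let $d\geq1$ and $\psi(x)=e^{-|x|^2/4}$. Suppose $G:[0,\infty)\to\C$ is continuous and $G(\mu)=O(\mu^{1+2/d})$ as $\mu\to0$. If
\[
\int_\R\int_{\R^d}G\bigl(A|e^{it\Delta}\psi|^2\bigr)\,dx\,dt=0\qtq{for all}A>0,
\]
then $G\equiv0$.
\end{proposition}

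\begin{proof}
For $n\geq1$, define $(T_nG)(\mu)=\int_{\R^n}G(\mu e^{-|y|^2})\,dy$. These operators preserve continuity and the bound $O(\mu^{1+2/d})$, and $T_nT_k=T_{n+k}$ by Fubini's Theorem. Moreover, $T_2$ is injective, because $(T_2G)(\mu)=\pi\int_0^\mu G(s)\frac{ds}{s}$.

Put $A=a^{d/2}$ and $\lambda=a/(1+t^2)$, so that $A|e^{it\Delta}\psi|^2=\lambda^{d/2}e^{-\lambda|x|^2/2a}$. The integral in $x$ equals $(2a/\lambda)^{d/2}(T_dG)(\lambda^{d/2})$, and so \eqref{dt} turns the hypothesis into
\[
\int_0^a\frac{\lambda^{-\frac{d+3}2}\,(T_dG)(\lambda^{d/2})}{\sqrt{a-\lambda}}\,d\lambda=0\qtq{for all}a>0.
\]
The numerator is $O(\lambda^{-1/2})$ near zero, so Lemma~\ref{L:abel} gives $T_dG=0$. Then $(T_2)^dG=T_dT_dG=0$, whence $G=0$.
\end{proof}

\end{document}
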